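\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Microstructure of Young-Gibbs measures]{Length scale and shape of the microstructure in Young-Gibbs measures}
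\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model with a quadratic Kac term of range $\gamma^{-1}$ that imposes a magnetization profile. Montino, Soprano-Loto and Tsagkarogiannis identified its Young-Gibbs measures in dimension two at low temperature. We do so in every dimension and at every temperature, and we determine the scale of the microstructure. If the Fourier transform of the Kac kernel is positive and decays like $|k|^{-s}$, the pure phases mix at the length $\gamma^{-2s/(2s+1)}$. At this length, for every subcritical temperature, the Gibbs measures concentrate on the minimizers of a sharp-interface energy, whose minimum gives the first correction to the Lebowitz-Penrose pressure. At zero magnetization and in dimensions $2\le d\le7$, the minimizers are periodic stripes of explicit width.
\end{abstract}

\maketitle

\section{Introduction}

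When the free energy of a material has a flat part, the corresponding values of the order parameter are produced by fine mixtures of phases. The Young measure of a mixture records how much of each phase is present. It does not say how fine the mixture is or what it looks like; in continuum models these features are selected by surface energy \cite{M93,AM}. The same two questions arise in statistical mechanics for the Young-Gibbs measures of Koteck\'y and Luckhaus \cite{KL}.

Montino, Soprano-Loto and Tsagkarogiannis \cite{MST} constructed such measures for the nearest-neighbour Ising model with a Kac term that forces averages over distances $\gamma^{-1}$ to follow a profile $u$. Their main result \cite[Theorem 2.6]{MST} concerns the magnetization in windows of radius $R$. For $R\gg\gamma^{-1}$ it is close to $u$. For $R$ fixed, or sent to infinity after $\gamma\to0$, it is distributed as in a mixture of pure phases, provided that $d=2$ and $\beta>\log\sqrt5$. They leave the geometry of the mixture at positive temperature as an open problem.

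We remove the conditions on $d$ and $\beta$, and we study the windows between the two extremes. The following heuristic explains the outcome. Suppose that the Fourier transform of the Kac kernel decays like $|k|^{-s}$. Per unit volume, a pattern of size $\ell$ costs $\ell^{-1}$ in surface tension and $(\gamma\ell)^{2s}$ in Kac energy. The two costs balance at
\[
\ell_\gamma=\gamma^{-2s/(2s+1)}\ll\gamma^{-1}.
\]
When the transform has no zeros, we prove that pure phases are seen for $1\ll R\ll\ell_\gamma$ and that only their average is seen for $R\gg\ell_\gamma$. At the scale $\ell_\gamma$, the spins minimize the sum of the Wulff surface energy and a squared $H^{-s}$ norm. For $u=0$ and $d\le7$ we solve this minimization problem and find periodic stripes.

At zero temperature, stripes are known to be optimal for several models with competing interactions; see \cite{M93,GLL,GS,DR}. The closest result is due to Reggiani \cite{Re}, who recently proved it for the isotropic Ohta-Kawasaki and Yukawa energies in dimensions $d\le7$, that is, for the multipliers $(|\xi|^2+\lambda)^{-1}$ with $\lambda\ge0$. Our multiplier $|\xi|^{-2s}$ has $s>1$ and is not a positive combination of these. We use the comparison kernel and the geometric ideas of \cite{Re}. The new point is that the resulting energy excess is completely monotone in $\lambda$. This shows that stripes are optimal for the heat kernel, and hence for every $s>0$. Passing through Gaussians in this way is familiar from \cite{CK,CLV}.

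At positive temperature, we rely on the large deviation theory behind the Wulff construction \cite{B99,CP,BIV,C06}. That theory fixes the local magnetization only up to $o(1)$, whereas the Kac term requires a precision $o(\ell_\gamma^{-1/2})$ at long wavelengths. Gaining this precision is the main step in the derivation of the limiting energy. We describe patterns by stationary measures, as in \cite{AM,SS}, and the comparison with periodic patterns is in the spirit of \cite{ACO,SS}.

All statements concern the limit $\gamma\to0$; we do not prove long-range stripe order at fixed $\gamma$. For $u\ne0$ or $d\ge8$ we obtain the scale and the variational problem, but not the shape of its minimizers.

Section \ref{s:res} contains the definitions and the theorems. The limiting energy is derived in Section \ref{s:energy}, and it is minimized in Section \ref{s:stripes}. The Young measures are computed in Section \ref{s:young}. Appendix \ref{a:ising} states the results on the Ising model that we quote, and Appendix \ref{a:tech} proves two deterministic lemmas.

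\section{Notation and results}\label{s:res}

The model is that of \cite{MST}. Let $\T$ be the unit torus in dimension $d$. For $\eps=2^{-q}$, let $\Lambda_\eps=(\eps^{-1}\T)\cap\Z^d$, with periodic boundary conditions. Fix an even kernel $\phi\in C^2(\R^d,[0,\infty))$ of integral one, supported in the unit ball, and put
\[
J_\gamma(x,y)=\gamma^d\phi(\gamma(x-y)),\qquad I^\gamma_x(\sigma)=\sum_yJ_\gamma(x,y)\sigma(y).
\]
For $\alpha\in C(\T,\R)$ and $\sigma\in\{-1,1\}^{\Lambda_\eps}$, the Hamiltonian is
\[
H_{\eps,\gamma,\alpha}(\sigma)=-\sum_{x\sim y}\sigma(x)\sigma(y)+\sum_{x\in\Lambda_\eps}\big(I^\gamma_x(\sigma)-\alpha(\eps x)\big)^2,
\]
where the first sum runs over nearest-neighbour edges. We write $\mu_{\eps,\gamma,\alpha}$ for the Gibbs measure at inverse temperature $\beta$, $Z_{\eps,\gamma,\alpha}$ for its partition function, and
\[
P_\gamma(\alpha)=\lim_{\eps\to0}\beta^{-1}\eps^d\log Z_{\eps,\gamma,\alpha}.
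\]
The average of $\sigma$ over the ball $B_R(x)$ is denoted by $m_{B_R(x)}$. Our Fourier transform is $\hat\psi(\xi)=\int\psi(x)e^{-i\xi\cdot x}dx$. The constants $c,C$ depend only on $d,\beta,\phi$.

For the nearest-neighbour model, let $p_\beta(h)$ be the pressure in the field $h$, let $\mu^\pm$ be the pure phases at $h=0$, and let $m=\mu^+(\sigma(0))$. Each $u\in(-1,1)$ determines a field $h(u)$, continuous in $u$ and equal to zero for $|u|\le m$. In this field there is exactly one translation invariant Gibbs measure $G_u$ with magnetization $u$ (Theorem \ref{t:ising}). It is ergodic if $|u|\ge m$, while
\[
G_u=\lambda_u\mu^++(1-\lambda_u)\mu^-,\qquad\lambda_u=\tfrac12(1+u/m),\qquad\text{if }|u|<m.
\]
As in \cite[Remark 2.2]{MST}, a profile $u$ is imposed by choosing $\alpha=\tilde\alpha(u):=u+h(u)/2$.

For a translation invariant probability $\mu$ on $\{-1,1\}^{\Z^d}$, let $\en(\mu)=-\sum_{i=1}^d\mu(\sigma(0)\sigma(e_i))$ and let $\ent(\mu)$ be the entropy per site. For a number $u\in(-1,1)$, we denote by $\cG_\gamma(u)$ the set of minimizers of
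\[
\cF_{\gamma,u}(\mu)=\en(\mu)-\beta^{-1}\ent(\mu)+\mu\big((I_0^\gamma-\tilde\alpha(u))^2\big).
\]
By the variational principle \cite[Chapter 15]{Geo}, these are the translation invariant Gibbs measures of our model with constant field $\tilde\alpha(u)$.

The sharpest results use the following hypothesis on the kernel, with $s>d+2$:
\begin{equation}\label{H}
\hat\phi>0\ \text{ on }\R^d,\qquad\lim_{|k|\to\infty}|k|^s\hat\phi(k)=a\in(0,\infty).\tag{H}
\end{equation}
Under \eqref{H} we set $\ell_\gamma=\gamma^{-2s/(2s+1)}$, so that $(\gamma\ell_\gamma)^{2s}=\ell_\gamma^{-1}$.

Such kernels exist for every $s>d+2$. Take the Bessel kernel with transform $(1+|k|^2)^{-s/2}$, which is positive and $C^2$. Multiply it by $\psi*\psi$, where $\psi\ge0$ is a smooth even bump supported in $B_{1/2}$, and normalize. The transform of the product is a multiple of $\hat\psi^2*(1+|\cdot|^2)^{-s/2}$, which satisfies \eqref{H}.

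A \emph{pattern} is an element of $X=\{v\in L^\infty(\R^d):|v|\le1\}$. With the weak-$*$ topology, $X$ is a compact metric space. If $\sigma$ has a translation invariant law $\mu$ and $\ell>0$, let $\mu^\ell$ be the law of the pattern
\[
v(x)=\sigma(\lfloor\ell x+U\rfloor),\qquad U\text{ uniform in }[0,1)^d\text{ and independent of }\sigma.
\]
This law is \emph{stationary}, that is, invariant under the translations of $\R^d$. Given $u$, every stationary law $Q$ on $X$ has a spectral measure $S_Q$. It is symmetric, has mass at most $4$, and is characterized by
\begin{equation}\label{spec}
\E_Q\Big|\int\psi\,(v-u)\Big|^2=\int|\hat\psi|^2\,dS_Q,\qquad\psi\in L^1(\R^d).
\end{equation}

Let $d\ge2$ and $\beta>\beta_c$, and let $\tau$ be the surface tension of the Ising model, normalized as in Theorem \ref{t:ising}. For an open set $A$, put
\[
W(v;A)=\int_{A\cap\partial^*\{v=m\}}\tau(n)\,d\mathcal H^{d-1}\quad\text{if }v\in BV(A;\{-m,m\}),
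\]
and $W(v;A)=\infty$ otherwise. Here $\partial^*$ is the reduced boundary and $n$ is its normal. The limiting energy per unit volume is
\begin{equation}\label{E}
\cE_u(Q)=\beta^{-1}\cW(Q)+a^2\int|\xi|^{-2s}\,dS_Q(\xi),\qquad\cW(Q)=\E_QW(v;(0,1)^d).
\end{equation}
It is infinite if $S_Q$ has an atom at the origin. Let $\fe(u)$ be its infimum over stationary laws.

\begin{theorem}[Pressure and limiting patterns]\label{t:energy}
Let $d\ge2$ and $\beta>\beta_c$, and assume \eqref{H}. If $|u|<m$, then $0<\fe(u)<\infty$. For any $\mu_\gamma\in\cG_\gamma(u)$, every limit point of $\mu_\gamma^{\ell_\gamma}$ as $\gamma\to0$ minimizes $\cE_u$. Moreover, for every $u\in C(\T,(-m,m))$,
\begin{equation}\label{press}
P_\gamma(\tilde\alpha(u))=p_\beta(0)-\gamma^{\frac{2s}{2s+1}}\Big(\int_\T\fe(u(r))\,dr+o(1)\Big).
\end{equation}
\end{theorem}

The proof occupies Section \ref{s:energy}. The term $p_\beta(0)$ is the limiting pressure found in \cite[Theorem 2.1]{MST}.

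We next minimize $\cE_0$. By \emph{stripes of width $w$ and normal $\theta$} we mean a translate of the function $\sgn\sin(\pi\theta\cdot x/w)$, where $|\theta|=1$. Set
\[
c_s=\frac8{\pi^{2s+2}}\sum_{n\ge1\text{ odd}}n^{-2s-2},\qquad
\tau_*=\min_{|\theta|=1}\tau(\theta),\qquad
w_*=\Big(\frac{\tau_*}{2s\beta a^2m^2c_s}\Big)^{1/(2s+1)}.
\]

\begin{theorem}[Stripes]\label{t:stripes}
Let $d\le7$ and $u=0$.

\textup{(a)} Let $Q$ be a stationary law of $\{-1,1\}$-valued patterns such that $\{v=1\}$ has mean perimeter $p\in(0,\infty)$ per unit volume. Then, for all $T>0$ and $s>0$,
\begin{equation}\label{heat}
\int e^{-T|\xi|^2}dS_Q\ge\frac8{\pi^2}\sum_{n\ge1\text{ odd}}\frac{e^{-T(n\pi p)^2}}{n^2},
\qquad\int|\xi|^{-2s}dS_Q\ge c_sp^{-2s}.
\end{equation}
The second inequality is an equality if and only if $v$ consists almost surely of stripes of width $1/p$.

\textup{(b)} Under the hypotheses of Theorem \ref{t:energy},
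\[
\fe(0)=\Big(1+\frac1{2s}\Big)\frac{\tau_*}{\beta w_*}.
\]
A stationary law minimizes $\cE_0$ if and only if $v/m$ consists almost surely of stripes of width $w_*$ whose normal satisfies $\tau(\theta)=\tau_*$. In particular, this holds for every limit point of $\mu_\gamma^{\ell_\gamma}$ with $\mu_\gamma\in\cG_\gamma(0)$.
\end{theorem}

This is proved in Section \ref{s:stripes}. We now return to the torus and to a profile $u\in C(\T,(-1,1))$.

\begin{definition}
Let $r\mapsto\nu(r)$ be a Young measure, that is, a measurable map from $\T$ to the probabilities on $[-1,1]$. The radii $R_\gamma$ \emph{generate} $\nu$ if, for all continuous $\omega:\T\to\R$ and $g:[-1,1]\to\R$, all $\delta>0$, and all sufficiently small $\gamma$,
\[
\limsup_{\eps\to0}\eps^d\log\mu_{\eps,\gamma,\tilde\alpha(u)}\Big(\Big|\eps^d\sum_{x\in\Lambda_\eps}\omega(\eps x)g(m_{B_{R_\gamma}(x)})-\int_\T\omega(r)\langle\nu(r),g\rangle dr\Big|>\delta\Big)<0.
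\]
\end{definition}

This implies the convergence in probability considered in \cite{MST}. For an arbitrary kernel, define a length $L_\gamma$ by
\begin{equation}\label{L}
L_\gamma^{-1}=\inf_{|k|\ge1}\Big\{\gamma|k|+\sum_{n\ge1}n^{-2}\hat\phi(nk)^2\Big\}.
\end{equation}
Lemma \ref{l:apriori} shows that $L_\gamma\gg\gamma^{-(d+4)/(d+5)}$ for every kernel, and that $L_\gamma\ge c\ell_\gamma$ under \eqref{H}.

\begin{theorem}[Young measures at all scales]\label{t:young}
Let $d\ge1$, $\beta>0$ and $u\in C(\T,(-1,1))$.
\begin{itemize}
\item[] \textbf{Case $R=O(1)$.} A fixed radius $R$ generates the Young measure for which $\nu(r)$ is the law of $m_{B_R(0)}$ under $G_{u(r)}$.
\medskip
\item[] \textbf{Case $1\ll R_\gamma\ll L_\gamma$.} These radii generate
\begin{equation}\label{two}
\nu(r)=\begin{cases}\delta_{u(r)}&\text{if }|u(r)|\ge m,\\
\lambda_{u(r)}\delta_m+(1-\lambda_{u(r)})\delta_{-m}&\text{if }|u(r)|<m.\end{cases}
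\end{equation}
Under \eqref{H}, this covers all radii with $1\ll R_\gamma\ll\ell_\gamma$.
\medskip
\item[] \textbf{Case $R_\gamma\gg\ell_\gamma$.} Under \eqref{H}, these radii generate $\nu(r)=\delta_{u(r)}$. For an arbitrary kernel the same is true when $R_\gamma\gg\gamma^{-1}$.
\medskip
\item[] \textbf{Case $R_\gamma/\ell_\gamma\to\rho\in(0,\infty)$.} Assume \eqref{H}, $2\le d\le7$, $\beta>\beta_c$ and $u\equiv0$. These radii generate the law of
\[
\frac m{|B_\rho|}\int_{B_\rho}\sgn\sin\Big(\frac{\pi x_1}{w_*}+\Theta\Big)dx,\qquad\Theta\text{ uniform in }[0,2\pi).
\]
\end{itemize}
\end{theorem}

The proof is in Section \ref{s:young}.

\begin{remark}
Letting $R\to\infty$ in the first case gives the iterated limit of \cite[Theorem 2.6]{MST} for all $d$ and $\beta$. At the end of \cite[Section 6.1]{MST} it is also asserted that \eqref{two} holds along every sequence $1\ll R_\gamma\ll\gamma^{-1}$. The third case shows that this additional assertion fails under \eqref{H}, as soon as $|u|<m$ somewhere.
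\end{remark}

\section{Proof of Theorem \ref{t:energy}}\label{s:energy}

We first reduce the problem to translation invariant measures. We then prove matching lower and upper bounds on their free energy.

\subsection{Reduction to constant $u$}
Hypothesis \eqref{H} is not assumed in this subsection. Configurations on $\Lambda_\eps$ are extended periodically to $\Z^d$.

\begin{lemma}\label{l:local}
Let $u\in C(\T,(-1,1))$ and $\alpha=\tilde\alpha(u)$. Then $P_\gamma(\alpha)=-\int_\T\min\cF_{\gamma,u(r)}\,dr$.

Let $F_\gamma$ be uniformly bounded continuous functions on $\{-1,1\}^{\Z^d}$. Suppose that $\mu_\gamma(F_\gamma)\to f(r)$ for every $r\in\T$ and every choice of $\mu_\gamma\in\cG_\gamma(u(r))$. Then, for $\omega\in C(\T,\R)$, $\delta>0$ and $\gamma$ small,
\[
\limsup_{\eps\to0}\eps^d\log\mu_{\eps,\gamma,\alpha}\Big(\Big|\eps^d\sum_{x\in\Lambda_\eps}\omega(\eps x)F_\gamma(\sigma(x+\cdot))-\int_\T\omega f\Big|>\delta\Big)<0.
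\]
\end{lemma}

\begin{proof}
Put $\Pi_\gamma(r,t)=\max_\mu\{t\omega(r)\mu(F_\gamma)-\beta\cF_{\gamma,u(r)}(\mu)\}$, which is continuous in $r$. For fixed $\gamma$ and $t$,
\begin{equation}\label{tilt}
\lim_{\eps\to0}\eps^d\log\sum_\sigma\exp\Big(-\beta H_{\eps,\gamma,\alpha}(\sigma)+t\sum_x\omega(\eps x)F_\gamma(\sigma(x+\cdot))\Big)=\int_\T\Pi_\gamma(r,t)\,dr.
\end{equation}
Indeed, by uniform approximation we may take $F_\gamma$ local. Cut $\Lambda_\eps$ into cubes of side $l/\eps$, freeze $\alpha$ and $\omega$ in each cube, and decouple the cubes. The exponent changes by $\eps^{-d}(o_l(1)+O(\eps/l))$. Apply the variational principle in each cube and let $l\to0$. This proves \eqref{tilt}, and $t=0$ gives the formula for $P_\gamma$.

Since $\cF_{\gamma,u(r)}$ is lower semicontinuous on a compact set, the maximizers defining $\Pi_\gamma(r,t)$ accumulate in $\cG_\gamma(u(r))$ as $t\downarrow0$. Hence the right derivative of $\Pi_\gamma(r,\cdot)$ at $0$ is the maximum of $\omega(r)\mu(F_\gamma)$ over $\cG_\gamma(u(r))$. This tends to $\omega(r)f(r)$ as $\gamma\to0$. All difference quotients are uniformly bounded. By dominated convergence, for each small $\gamma$ there is $t>0$ such that
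\[
\int_\T\big(\Pi_\gamma(r,t)-\Pi_\gamma(r,0)\big)dr\le t\Big(\int_\T\omega f+\frac\delta2\Big).
\]
The exponential Chebyshev inequality and \eqref{tilt} bound the upper deviation, with rate $t\delta/2$. For the lower deviation, replace $\omega$ by $-\omega$.
\end{proof}

Now let $u$ be a number, and let $h=h(u)$. Define
\[
\fh(\mu)=\beta\big[\en(\mu)-h\mu(\sigma(0))+p_\beta(h)\big]-\ent(\mu),\qquad\cK_\gamma(\mu)=\mu\big((I_0^\gamma-u)^2\big).
\]
The functional $\fh$ is non-negative and lower semicontinuous. It vanishes exactly on the translation invariant Ising Gibbs measures with field $h$. With $j_\gamma=\sum_yJ_\gamma(0,y)=1+O(\gamma)$, expanding the square gives
\begin{equation}\label{split}
\cF_{\gamma,u}(\mu)=\beta^{-1}\fh(\mu)+\cK_\gamma(\mu)+h(1-j_\gamma)\mu(\sigma(0))-p_\beta(h)+hu+h^2/4.
\end{equation}
If $|u|<m$, then $h=0$, and therefore
\begin{equation}\label{Delta}
\min\cF_{\gamma,u}=-p_\beta(0)+\Delta_\gamma(u),\qquad\Delta_\gamma(u):=\min_\mu\{\beta^{-1}\fh(\mu)+\cK_\gamma(\mu)\}.
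\end{equation}

Let $v(x)=\sigma(\lfloor\ell x+U\rfloor)$. Since $\phi$ is Lipschitz, $\int(\gamma\ell)^d\phi(\gamma\ell x)v(x)dx$ differs from $I_0^\gamma(\sigma)$ by at most $C\gamma$. By \eqref{spec}, for every $\ell>0$,
\begin{equation}\label{fourier}
\Big|\cK_\gamma(\mu)^{1/2}-\Big(\int\hat\phi\Big(\frac\xi{\gamma\ell}\Big)^2dS_{\mu^\ell}(\xi)\Big)^{1/2}\Big|\le C\gamma.
\end{equation}
The same estimate holds for spins with values in $[-1,1]$.

\begin{lemma}\label{l:apriori}
If $|u|<m$, then $\Delta_\gamma(u)\le C/L_\gamma$. Moreover $\gamma^{(d+4)/(d+5)}L_\gamma\to\infty$, and $L_\gamma\ge c\ell_\gamma$ under \eqref{H}.
\end{lemma}

\begin{proof}
Let $q$ be a $2\pi$-periodic function with values $\pm1$, two jumps per period and mean $u/m$. Its Fourier coefficients satisfy $|q_n|\le1/|n|$ for $n\ne0$. Fix $|k|\ge1$ and put $V(x)=q(\gamma k\cdot x+\Theta)$, with $\Theta$ uniform in $[0,2\pi)$. Let $\mu$ be the law of $V\sigma^+$, where $\sigma^+$ has law $\mu^+$ and is independent of $\Theta$.

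Conditioning on $V$ shows that $\ent(\mu)\ge\ent(\mu^+)$. Also $\en(\mu)\le\en(\mu^+)+C\gamma|k|$, because $V$ changes sign along an edge with probability at most $\gamma|k|$. Thus $\fh(\mu)\le C\gamma|k|$.

Given $V$, the variance of $I_0^\gamma$ is at most $C\sum_yJ_\gamma(0,y)^2\le C\gamma^d$, by Theorem \ref{t:ising}(ii). Parseval's identity in $\Theta$, applied to the conditional mean, then gives
\[
\cK_\gamma(\mu)\le C\gamma+C\sum_{n\ge1}n^{-2}\Big|\sum_yJ_\gamma(0,y)e^{in\gamma k\cdot y}\Big|^2.
\]
The inner sum is a Riemann sum for $\hat\phi(nk)$, with error at most $C\min(1,n\gamma|k|)$. Since $\sum_nn^{-2}\min(1,n\gamma|k|)^2\le C\gamma|k|$, the first claim follows.

As $\phi\in C^2$ has compact support, $\int|k|^4\hat\phi^2<\infty$. The average of the series in \eqref{L} over $T\le|k|\le2T$ is therefore at most $CT^{-d}\int_{|k|\ge T}\hat\phi^2=o(T^{-d-4})$. The second claim follows by taking $T=\eta\gamma^{-1/(d+5)}$ with $\eta>0$ arbitrarily small. For the third, take $|k|=(\gamma\ell_\gamma)^{-1}$.
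\end{proof}

\subsection{Lower bound}
For the rest of this section, $\beta>\beta_c$ and $|u|<m$. Let $\Lambda=\{0,\dots,N-1\}^d$. Let $\mu_N^+$ be the Ising measure in $\Lambda$ with plus boundary condition, with Hamiltonian $H_N^+$ and partition function $Z_N^+$. We write $\sigma^N(x)=\sigma(\lfloor Nx\rfloor)$ for $x\in[0,1)^d$.

If a probability $\tilde\mu$ on $\{-1,1\}^\Lambda$ has Shannon entropy $\Ent(\tilde\mu)$, its relative entropy is
\begin{equation}\label{rel}
H(\tilde\mu|\mu_N^+)=\beta\tilde\mu(H_N^+)-\Ent(\tilde\mu)+\log Z_N^+,\qquad\log Z_N^+=\beta p_\beta(0)N^d+O(N^{d-1}).
\end{equation}

\begin{lemma}\label{l:surface}
Let $\mu_n$ be translation invariant, let $\ell_n\to\infty$, and suppose that $\mu_n^{\ell_n}\to Q$. Then $\liminf_n\ell_n\fh(\mu_n)\ge\cW(Q)$.
\end{lemma}

\begin{proof}
Fix $M\ge1$ and let $N=\lfloor M\ell_n\rfloor$. By subadditivity, the marginal $\mu_{n,\Lambda}$ has entropy at least $N^d\ent(\mu_n)$. So \eqref{rel} gives
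\[
N^{1-d}H(\mu_{n,\Lambda}|\mu_N^+)\le N\fh(\mu_n)+C.
\]
Let $\cI$ be the rate function in Theorem \ref{t:ising}(iii), and let $\Psi\le\cI$ be continuous. The entropy inequality yields
\[
\mu_n(\Psi(\sigma^N))\le N\fh(\mu_n)+C+N^{1-d}\log\mu_N^+\big(e^{N^{d-1}\Psi(\sigma^N)}\big).
\]
By Varadhan's lemma, the last term tends to $\sup(\Psi-\cI)\le0$.

We have $\sigma^N(x)=v((Nx-U)/\ell_n)$, where $v$ has law $\mu_n^{\ell_n}$. Translations and dilations act continuously on test functions in $L^1$, so the left-hand side tends to $\E_Q\Psi(v(M\cdot))$. Since $\cI$ is lower semicontinuous, we may let $\Psi$ increase to $\cI$. By scaling and stationarity,
\[
M\cW(Q)=M^{1-d}\E_QW(v;(0,M)^d)\le\E_Q\cI(v(M\cdot))\le M\liminf_n\ell_n\fh(\mu_n)+C.
\]
Divide by $M$ and let $M\to\infty$.
\end{proof}

Assume \eqref{H} from now on, and write $\ell=\ell_\gamma$ and $t=\gamma\ell=\ell^{-1/(2s)}$. Suppose that $\mu_\gamma^\ell\to Q$ along a sequence $\gamma\to0$. The functions $|\hat\psi|^2$ span a dense subspace of $C_0(\R^d)$, so \eqref{spec} shows that the spectral measures converge vaguely to $S_Q$. By \eqref{H},
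\begin{equation}\label{mult}
c(t+|\xi|)^{-2s}\le\ell\,\hat\phi(\xi/t)^2\le C|\xi|^{-2s},\qquad\ell\,\hat\phi(\xi/t)^2\to a^2|\xi|^{-2s},
\end{equation}
and the convergence is locally uniform away from the origin.

Let $\zeta$ be continuous with compact support, and $0\le\zeta\le(1-\eta)a^2|\xi|^{-2s}$ for some $\eta>0$. By \eqref{mult}, $\zeta\le\ell\hat\phi(\cdot/t)^2$ for small $\gamma$. Hence \eqref{fourier} gives $\liminf\ell\cK_\gamma(\mu_\gamma)\ge\int\zeta\,dS_Q$. Letting $\zeta$ increase to $a^2|\xi|^{-2s}$ and adding Lemma \ref{l:surface}, we obtain
\begin{equation}\label{liminf}
\liminf\ell\,\big[\beta^{-1}\fh(\mu_\gamma)+\cK_\gamma(\mu_\gamma)\big]\ge\cE_u(Q).
\end{equation}

\subsection{Upper bound}
For an $M\Z^d$-periodic function $g$ and $\xi\in(2\pi/M)\Z^d$, put
\[
g_\xi=M^{-d}\int_{[0,M)^d}g(x)e^{-i\xi\cdot x}dx,\qquad\|g\|_{-s}^2=\sum_{\xi\ne0}|\xi|^{-2s}|g_\xi|^2.
\]
Let $v$ be a periodic pattern with values $\pm m$ and mean $u$. We write $\cW(v)$ and $\cE_u(v)$ for the energies of its uniformly random translate, so that $\cE_u(v)=\beta^{-1}\cW(v)+a^2\|v\|_{-s}^2$. The following lemma is proved in Appendix \ref{a:per}.

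\begin{lemma}\label{l:per}
The infimum of $\cE_u(v)$ over these periodic patterns, with arbitrary period $M$, equals $\fe(u)$.
\end{lemma}

Fix such a pattern $v$ with finite energy. We shall prove that
\begin{equation}\label{limsup}
\limsup_{\gamma\to0}\ell\Delta_\gamma(u)\le\cE_u(v).
\end{equation}
The trial measure repeats the same block magnetizations in every period, which suppresses long-wavelength noise. A small part of each period is reserved for adjusting the mean.

Fix $\eta\in(0,1)$. The average of $v$ over $x+[0,\eta M)^d$ is continuous in $x$ and has mean $u$. After a translation, we may assume that it equals $u$ at $x=0$. Put
\[
N=\lfloor M\ell\rfloor,\qquad\Lambda'=\{0,\dots,\lfloor\eta N\rfloor-1\}^d\subset\Lambda,\qquad b=\lfloor\ell^{\frac12+\frac1{4s}}\rfloor.
\]

\medskip
\noindent\underline{\it Step 1: freezing the block magnetizations.}
We have $\cI(v(M\cdot))\le M\cW(v)+C$. By the large deviation lower bound and a diagonal argument, there are $\delta_N\to0$ such that the event $\{\dist(\sigma^N,v(M\cdot))<\delta_N\}$ has $\mu_N^+$-probability at least $\exp(-N^{d-1}(M\cW(v)+C))$ for large $N$.

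Divide $\Lambda\setminus\Lambda'$ into blocks by a grid of mesh $b$. The vector of the block sums of $\sigma$ takes at most
\[
(b^d+1)^{(N/b+1)^d}=\exp\big(o(N^{d/2})\big)
\]
values, and $d/2\le d-1$. So the event above contains an event $A$ on which all block sums are constant and for which, when $N$ is large,
\begin{equation}\label{A}
-\log\mu_N^+(A)\le N^{d-1}(M\cW(v)+C).
\end{equation}

\medskip
\noindent\underline{\it Step 2: adjusting the mean.}
On $A$, the sum of the spins in $\Lambda\setminus\Lambda'$ is a constant $\Sigma=u|\Lambda\setminus\Lambda'|+o(N^d)$. Let $V:\Lambda'\to\{-1,1\}$ be equal to $1$ exactly on an initial segment of the lexicographic order. Since $|u|<m$, for large $N$ we can choose the segment so that
\begin{equation}\label{mean}
\Big|\Sigma+m\sum_{x\in\Lambda'}V(x)-uN^d\Big|\le2.
\end{equation}
Define a probability $\tilde\mu$ on $\{-1,1\}^\Lambda$ as follows. In $\Lambda\setminus\Lambda'$ the spins are sampled from $\mu_N^+(\cdot|A)$. In $\Lambda'$ they equal $V\sigma^+$, where $\sigma^+$ is an independent sample of $\mu^+$.

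The function $V$ changes sign at most once on each coordinate line. So the law of $V\sigma^+$ in $\Lambda'$ agrees with the free Ising measure in $\Lambda'$ up to factors $e^{\pm CN^{d-1}}$. The same is true of $\mu_N^+$ conditioned on any configuration in $\Lambda\setminus\Lambda'$. The chain rule for relative entropy and \eqref{A} give
\[
H(\tilde\mu|\mu_N^+)\le N^{d-1}(M\cW(v)+C).
\]
Tile $\Z^d$ with independent copies of $\tilde\mu$, and let $\mu$ be the average of the resulting measure over translations. Then $\ent(\mu)=N^{-d}\Ent(\tilde\mu)$. By \eqref{rel}, $N^d\fh(\mu)\le H(\tilde\mu|\mu_N^+)+CN^{d-1}$, and therefore
\begin{equation}\label{ub1}
\limsup\ell\,\fh(\mu)\le\cW(v)+C/M.
\end{equation}

\medskip
\noindent\underline{\it Step 3: the Kac energy.}
Consider $I_x^\gamma$ under the tiled measure, before averaging over translations. The copies of $\Lambda'$ contribute at most $C\gamma^d$ to its variance, by Theorem \ref{t:ising}(ii). The remaining sites contribute a term within $C\gamma b$ of a constant, because the block sums are fixed and $J_\gamma(x,\cdot)$ oscillates by at most $C\gamma^{d+1}b$ on a block. Hence
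\[
\ell\operatorname{Var}(I_x^\gamma)\le C\ell(\gamma^d+\gamma^2b^2)\le Ct\to0.
\]

It remains to estimate the Kac energy of the expected configuration $\bar\sigma$, which is $N$-periodic. Put $g(x)=\bar\sigma(\lfloor Nx/M\rfloor)-u$. All its coefficients satisfy $|g_\xi|\le2$. By \eqref{mean}, $|g_0|\le2N^{-d}$, so $\ell|g_0|^2\to0$. For each $\xi\ne0$, the definition of $A$ gives $\limsup|g_\xi-v_\xi|\le2\eta^d$.

Apply \eqref{fourier}, at the scale $N/M\sim\ell$, to a uniformly random translate of $\bar\sigma$. Its spectral measure is $\sum_\xi|g_\xi|^2\delta_\xi$. Since $2s>d$, \eqref{mult} and dominated convergence give
\begin{equation}\label{ub2}
\limsup\ell\,\cK_\gamma(\mu)\le a^2\sum_{\xi\ne0}|\xi|^{-2s}\big(|v_\xi|+2\eta^d\big)^2.
\end{equation}
Combine \eqref{ub1} and \eqref{ub2}, and let $\eta\to0$. This yields \eqref{limsup} with an additional term $C/M$. That term disappears because $M$ can be replaced by any of its multiples.

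\subsection{Conclusion}
By Lemma \ref{l:per} and \eqref{limsup}, $\limsup\ell\Delta_\gamma(u)\le\fe(u)$. Take $\mu_\gamma\in\cG_\gamma(u)$. Since $X$ is compact, every sequence $\gamma\to0$ has a subsequence along which $\mu_\gamma^\ell$ converges to a stationary law $Q$. By \eqref{liminf}, $Q$ is a minimizer and $\ell\Delta_\gamma(u)\to\fe(u)$.

Lemma \ref{l:apriori} gives $\ell\Delta_\gamma(u)\le C$ uniformly in $u$, so $\fe(u)<\infty$. A law with zero energy would have both $v=u$ and $|v|=m$, so $\fe(u)>0$. Finally, \eqref{press} follows from Lemma \ref{l:local}, \eqref{Delta} and dominated convergence.\qed

\section{Proof of Theorem \ref{t:stripes}}\label{s:stripes}

The monotone defect in Step 1, the identity \eqref{cert} and the rigidity statement in Step 3 appear in \cite{Re} for periodic patterns. We give the proofs for stationary laws.

\subsection{Proof of (a)}
Extend $v$ to $\R^7$ so that it does not depend on the added variables. This preserves $p$ and the distribution of $|\xi|$ under $S=S_Q$, so we may take $d=7$.

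Put $w=1/p$. Let $S_*$ be the spectral measure of randomly translated stripes of width $w$ and normal $e_1$. It gives mass $8/(\pi n)^2$ to $\{|\xi|=n\pi/w\}$ for each odd $n\ge1$. Thus the right-hand sides in \eqref{heat} are the corresponding integrals against $S_*$.

\medskip
\noindent\underline{\it Step 1: the defect.}
Define
\[
K(z)=\E\int_{[0,1)^7}v(x)v(x+z)\,dx=\int\cos(\xi\cdot z)\,dS,\qquad
p_\theta=\E\int_{[0,1)^7\cap\partial^*\{v=1\}}|\theta\cdot n|\,d\mathcal H^6.
\]
For a unit vector $\theta$, the translation inequality for $BV$ functions and stationarity give
\begin{equation}\label{lip}
|K(z+r\theta)-K(z)|\le\E\int_{[0,1)^7}|v(x+r\theta)-v(x)|\,dx\le2rp_\theta.
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $\theta\in\mathbb S^6$. Then
\[
A(r):=\langle K(r\theta)\rangle=\int j(r|\xi|)\,dS,\qquad j(t)=\frac{15\big((3-t^2)\sin t-3t\cos t\big)}{t^5}.
\]
Define $A_*$ in the same way from $S_*$, and put $D=A-A_*$. The functions $j$, $tj'$ and $t^2j''$ are bounded. So $D$ is $C^2$ on $(0,\infty)$, and $rD'$ and $r^2D''$ are bounded.

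By \eqref{lip}, $A'\ge-2\langle p_\theta\rangle=-2p\langle|\theta_1|\rangle$. The stripes have correlation $1-2p|z_1|$ for $|z|\le w$, so $A_*(r)=1-2p\langle|\theta_1|\rangle r$ on $[0,w]$. Consequently,
\begin{equation}\label{mono}
D(0)=0,\qquad D'\ge0\ \text{ on }(0,w].
\end{equation}
Differentiation shows that $15tj+9t^2j'+t^3j''=15\sin t$. Therefore
\begin{equation}\label{sine}
15\int\frac{\sin(r|\xi|)}{|\xi|}\,d(S-S_*)=15rD+9r^2D'+r^3D''.
\end{equation}

\medskip
\noindent\underline{\it Step 2: complete monotonicity of the excess.}
For $\lambda=\kappa^2>0$ and $t\ge0$, integration gives
\[
\int_0^w\frac{\sin(rt)}t\cosh(\kappa(w-r))\,dr=\frac{\cosh(\kappa w)-\cos(wt)}{t^2+\lambda}.
\]
Equivalently,
\begin{equation}\label{cert}
\frac{\cosh^2(\kappa w/2)}{t^2+\lambda}=\frac{\cos^2(wt/2)}{t^2+\lambda}+\frac12\int_0^w\frac{\sin(rt)}t\cosh(\kappa(w-r))\,dr.
\end{equation}
We apply this to the excess
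\[
\mathcal D(\lambda)=\int\frac{d(S-S_*)}{|\xi|^2+\lambda}.
\]
Set $t=|\xi|$ in \eqref{cert} and integrate against $S-S_*$, noting that $\cos(w|\xi|/2)=0$ on the support of $S_*$. Insert \eqref{sine}, integrate the term with $D''$ by parts, and write $D(r)=\int_0^rD'$. The result is
\begin{equation}\label{excess}
\mathcal D(\lambda)=\frac1{\cosh^2(\kappa w/2)}\bigg\{\int\frac{\cos^2(w|\xi|/2)}{|\xi|^2+\lambda}\,dS+\frac{w^3D'(w)}{30}+\int_0^wD'(r)\Big(\frac{rY_r(\lambda)}{30}+\frac{Z_r(\lambda)}2\Big)dr\bigg\},
\end{equation}
where
\begin{align*}
Y_r(\lambda)&=(15+r^2\lambda)\frac{\sinh(\kappa(w-r))}\kappa+6r\cosh(\kappa(w-r)),\\
Z_r(\lambda)&=\frac{\cosh(\kappa(w-r))-1}\lambda.
\end{align*}

Recall that $f$ is \emph{completely monotone} if $(-1)^nf^{(n)}\ge0$ on $(0,\infty)$ for all $n\ge0$. By Bernstein's theorem, this means that $f$ is the Laplace transform of a non-negative measure. The class is closed under products, positive mixtures and pointwise limits. The next lemma is proved in Appendix \ref{a:cm}.

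\begin{lemma}\label{l:cm}
Let $0<r<w$, and let $Y$ be one of the functions $1$, $Y_r$, $Z_r$. Then $Y(\lambda)/\cosh^2(w\sqrt\lambda/2)$ is completely monotone.
\end{lemma}

By \eqref{mono}, \eqref{excess} and Lemma \ref{l:cm}, $\mathcal D$ is completely monotone. It is also the Laplace transform of the bounded continuous function
\[
\Gamma(T)=\int e^{-T|\xi|^2}d(S-S_*).
\]
Uniqueness of Laplace transforms gives $\Gamma\ge0$, which is the first inequality in \eqref{heat}. Integrating it against $T^{s-1}dT$ gives the second.

\medskip
\noindent\underline{\it Step 3: the case of equality.}
Stripes of width $w$ give equality, whatever the law of their normal. Conversely, equality forces $\Gamma\equiv0$, and hence $\mathcal D\equiv0$. By \eqref{excess} and \eqref{mono}, $D=0$ on $[0,w]$.

For $r\le w$, the inequality $K(r\theta)\ge1-2rp_\theta$ is thus an equality on average over $\theta$. By continuity it is an equality for every $\theta$. So $1-K$ is linear along rays in the ball of radius $w$. It follows that, for $|z|\le w$ and $t\in[0,1]$, the non-negative quantity
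\[
\1_{v(x)\ne v(x+tz)}+\1_{v(x+tz)\ne v(x+z)}-\1_{v(x)\ne v(x+z)}
\]
has mean zero. Use this for a countable dense set of pairs $(t,z)$, together with the continuity of translations in $L^1_{\rm loc}$. We find that, almost surely, for every pair $(t,z)$ the quantity vanishes for almost every $x$.

Fix such a realization, and let $E^\pm$ be the set of density points of $\{v=\pm1\}$. If $x,y\in E^+$ and $|x-y|\le w$, then translating the segment $[x,y]$ by small vectors shows that all its points belong to $E^+$. The same holds for $E^-$. So, in any open ball $B$ of diameter $w$, the sets $E^\pm\cap B$ are disjoint and convex, and their union has full measure. By separation, either $v$ is constant in $B$, or it takes its two values on the two sides of a hyperplane.

Continuing through overlapping balls, we see that the interface is a union of entire hyperplanes at mutual distances at least $w$. They are therefore parallel. Let $\mathcal N$ be the union of the disjoint open slabs of thickness $w$ centred on them. Uniformly in the realization,
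\[
|\mathcal N\cap B_L|=w\operatorname{Per}(\{v=1\};B_L)+O(L^6).
\]
Take expectations and let $L\to\infty$. The stationary random set $\mathcal N$ has volume fraction $wp=1$. Hence, almost surely, consecutive hyperplanes are at distance exactly $w$.\qed

\subsection{Proof of (b)}
Let $\cE_0(Q)<\infty$, and let $p$ be the perimeter per unit volume. Then $p<\infty$. Also $p>0$, since otherwise $v$ is constant and $S_Q$ has an atom at the origin. Part (a), applied to $v/m$, gives
\[
\cE_0(Q)\ge\beta^{-1}\tau_*p+a^2m^2c_sp^{-2s}.
\]
Equality holds exactly for stripes of width $1/p$ whose normal minimizes $\tau$. The right-hand side has its unique minimum at $p=1/w_*$, with the stated value. The last assertion follows from Theorem \ref{t:energy}.\qed

\section{Young-Gibbs measures, proof of Theorem \ref{t:young}}\label{s:young}

Apply Lemma \ref{l:local} with $F_\gamma=g(m_{B_{R_\gamma}(0)})$. It then suffices to fix a number $u\in(-1,1)$, choose any $\mu_\gamma\in\cG_\gamma(u)$, and find the limiting law of $m_{B_{R_\gamma}(0)}$ under $\mu_\gamma$.

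\medskip
\textbf{Case $R=O(1)$.}
We claim that
\begin{equation}\label{vanish}
\fh(\mu_\gamma)\to0,\qquad\cK_\gamma(\mu_\gamma)\to0.
\end{equation}
For $|u|<m$, this follows from Lemma \ref{l:apriori}. For $|u|\ge m$, the measure $G_u$ is ergodic. For each fixed $R'\ge1$, the variable $I_0^\gamma$ is within $C\gamma R'$ of a convex combination of translates of $m_{B_{R'}(0)}$. So the mean ergodic theorem gives $\cK_\gamma(G_u)\to0$. Comparing $\mu_\gamma$ with $G_u$ in \eqref{split} proves \eqref{vanish}.

By \eqref{vanish} and Jensen's inequality, $\mu_\gamma(\sigma(0))\to u$. Every limit point of $\mu_\gamma$ has $\fh=0$, so it is a translation invariant Ising Gibbs measure with field $h(u)$ and magnetization $u$. Hence $\mu_\gamma\to G_u$ weakly, which proves this case.

This also settles all diverging radii when $|u|\ge m$. Indeed, for fixed $R'\ge1$,
\[
\mu_\gamma\big(|m_{B_{R_\gamma}(0)}-u|\big)\le\mu_\gamma\big(|m_{B_{R'}(0)}-u|\big)+CR'/R_\gamma,
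\]
and the right-hand side vanishes as $\gamma\to0$ and then $R'\to\infty$.

From now on $|u|<m$. We shall use that $m_{B_R(0)}$ differs by $O(1/R)$ from the average of the pattern $\sigma(\lfloor\ell\cdot+U\rfloor)$ over $B_{R/\ell}$, and that the average over a fixed ball is continuous on $X$.

\medskip
\textbf{Case $1\ll R_\gamma\ll L_\gamma$.}
Lemma \ref{l:apriori} gives $R_\gamma\fh(\mu_\gamma)\le CR_\gamma/L_\gamma\to0$. By Lemma \ref{l:surface}, every limit point $Q$ of $\mu_\gamma^{R_\gamma}$ has $\cW(Q)=0$. Since $\tau_*>0$, the law $Q$ is carried by the two constant patterns $\pm m$. Its mean is $u$, so their weights are $\lambda_u$ and $1-\lambda_u$.

\medskip
\textbf{Case $R_\gamma\gg\ell_\gamma$.}
Let $S_\gamma$ be the spectral measure of $\mu_\gamma^{R_\gamma}$. By \eqref{fourier},
\begin{equation}\label{low}
\int\hat\phi\Big(\frac\xi{\gamma R_\gamma}\Big)^2dS_\gamma\le2\Delta_\gamma(u)+C\gamma^2.
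\end{equation}
Under \eqref{H}, the right-hand side is at most $C/\ell_\gamma$, and $\hat\phi(k)\ge c(1+|k|)^{-s}$. So, for every $T>0$,
\[
S_\gamma(|\xi|\le T)\le\frac C{\ell_\gamma}\Big(1+\frac T{\gamma R_\gamma}\Big)^{2s}\le\frac C{\ell_\gamma}+C\Big(\frac{T\ell_\gamma}{R_\gamma}\Big)^{2s}\to0.
\]
For an arbitrary kernel and $\gamma R_\gamma\to\infty$, the same limit follows from \eqref{low}, because $\hat\phi(0)=1$ and $\Delta_\gamma(u)\to0$. Now apply \eqref{spec} with $\psi=\1_{B_1}/|B_1|$. Since $\hat\psi$ vanishes at infinity and $S_\gamma$ has mass at most $4$, we get $m_{B_{R_\gamma}(0)}\to u$ in mean square.

\medskip
\textbf{Case $R_\gamma/\ell_\gamma\to\rho$.}
By Theorem \ref{t:stripes}(b), under every limit point of $\mu_\gamma^{\ell_\gamma}$ the pattern $v/m$ consists of stripes of width $w_*$. By stationarity their phase is uniform, conditionally on their direction. The law of their average over $B_\rho$ does not depend on the direction. All limit points therefore give the stated law.\qed

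\appendix

\section{The nearest-neighbour model}\label{a:ising}

Besides the variational principle, we use the following known results.

\begin{theorem}\label{t:ising}
Consider the nearest-neighbour Ising model on $\Z^d$.

\textup{(i)} For $h\ne0$ the Gibbs measure is unique. For $h=0$ the translation invariant Gibbs measures are the convex combinations of the ergodic measures $\mu^\pm$. One has $m>0$ if and only if $d\ge2$ and $\beta>\beta_c$.

\textup{(ii)} If $d\ge2$ and $\beta>\beta_c$, then $\sum_x|\mu^+(\sigma(0)\sigma(x))-m^2|<\infty$.

\textup{(iii)} If $d\ge2$ and $\beta>\beta_c$, there is a norm $\tau$ on $\R^d$, the surface tension, with the following property. Under $\mu_N^+$, the profiles $\sigma^N$ satisfy a large deviation principle with speed $N^{d-1}$ in the unit ball of $L^\infty([0,1)^d)$, endowed with the weak-$*$ topology. The rate function is
\[
\cI(v)=\int_{\partial^*\{v=-m\}}\tau(n)\,d\mathcal H^{d-1}\quad\text{if }v\in BV((0,1)^d;\{-m,m\}),
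\]
and $\cI(v)=\infty$ otherwise. The reduced boundary is taken in $\R^d$, so that
\[
W(v;(0,1)^d)\le\cI(v)\le W(v;(0,1)^d)+C.
\]
\end{theorem}

For (i), see \cite{B06,Ra,ADS}. Part (ii) is contained in \cite[Theorem 1.1]{DGR} for $d\ge3$; the planar case is classical and is recalled there.

Part (iii) is the surface order large deviation principle of \cite{CP,B99}; see \cite{BIV,C06} for expositions. For $d\ge3$, the two assumptions on $\beta$ made in the original papers hold for all $\beta>\beta_c$ by \cite{B05,B06}. For $d=2$, the coarse graining on which the proof rests is supplied by \cite{CM}; see \cite{C06}, and also \cite{W}. The principle is often stated in $L^1$ for locally averaged spins. That form implies ours, because local averaging moves $\sigma^N$ by $o(1)$ in the weak-$*$ metric, uniformly in $\sigma$.

\section{Two deterministic lemmas}\label{a:tech}

\subsection{Proof of Lemma \ref{l:per}}\label{a:per}
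Let $Q$ be stationary with $\cE_u(Q)<\infty$, and write $S=S_Q$. We cut off a sample of $Q$ smoothly, repeat it periodically, and restore the values $\pm m$ in the transition layer.

\medskip
\noindent\underline{\it Step 1: the cut-off.}
Fix $\eta\in(0,1/4)$. Choose $\chi\in C_c^\infty((\eta,1-\eta)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[2\eta,1-2\eta]^d$. Choose $\psi\in C_c^\infty((0,\eta)^d)$ with $\int\psi=1$. For a large integer $M$ and a sample $v$, define on $[0,M)^d$
\[
g(x)=\chi(x/M)(v(x)-u),\qquad\tilde v(x)=u+g(x)-g_0\psi(x/M),
\]
and extend periodically. Here $g_0$ is the mean of $g$, so $\tilde v$ has mean $u$.

By \eqref{spec}, $\E|g_\xi|^2=\int|\hat\chi(M(\xi-k))|^2dS(k)$. Hence
\[
\E\|g\|_{-s}^2=\int|k|^{-2s}A_M(k)\,dS(k),\qquad A_M(k)=\sum_{\xi\ne0}\Big(\frac{|k|}{|\xi|}\Big)^{2s}|\hat\chi(M(\xi-k))|^2.
\]
For non-zero $\xi\in(2\pi/M)\Z^d$ we have $|k|/|\xi|\le1+M|\xi-k|$. Since $\hat\chi$ decays rapidly, $A_M$ is bounded uniformly in $M$ and $k$, and the terms with $|\xi-k|>M^{-1/2}$ contribute $o(1)$. Parseval's identity gives $\sum_\xi|\hat\chi(M(\xi-k))|^2=\int\chi^2$. So $A_M(k)\to\int\chi^2\le1$ for every $k\ne0$. Similarly, by dominated convergence,
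\[
M^{2s}\E|g_0|^2=\int|Mk|^{2s}|\hat\chi(Mk)|^2\,|k|^{-2s}dS(k)\to0.
\]
As $\|\psi(\cdot/M)\|_{-s}=O(M^s)$, we conclude that
\[
\limsup_{M\to\infty}\E\Big[\beta^{-1}M^{-d}W(v;(0,M)^d)+a^2\|\tilde v\|_{-s}^2\Big]\le\cE_u(Q).
\]

The event $|g_0|\|\psi\|_\infty\le m-|u|$ has probability tending to one. On this event $|\tilde v|\le m$, because $\chi$ and $\psi$ have disjoint supports. So, for large $M\ge1/\eta$, we can fix a realization with
\begin{equation}\label{real}
|\tilde v|\le m,\qquad\beta^{-1}M^{-d}W(v;(0,M)^d)+a^2\|\tilde v\|_{-s}^2\le\cE_u(Q)+\eta.
\end{equation}

\medskip
\noindent\underline{\it Step 2: matching moments.}
Let $n=\lceil s\rceil$. We use a classical fact from Markov's moment problem \cite{KN}. If $f:[0,1]^d\to[-m,m]$ is measurable, there is a polynomial $q\ne0$ of degree at most $n$ such that $f-m\sgn q$ is orthogonal to all polynomials of degree less than $n$.

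Here is the proof. To each such function associate its moments of degree less than $n$, followed by its moment against $x_1^n$. The set of these vectors is compact and convex. Start from the vector of $f$ and increase the last coordinate until a boundary point is reached. Let $f_1$ be a function that realizes this point. A supporting hyperplane there gives a polynomial $q\ne0$ with $\int f_1q=m\int|q|$, and so $f_1=m\sgn q$ almost everywhere.

The perimeter of $\{q>0\}$ inside the cube is at most $dn$, since $q$ changes sign at most $n$ times on each coordinate line.

Divide $[0,M)^d$ into unit cubes. Let $\mathcal B$ be the family of those not contained in $[2\eta M,(1-2\eta)M]^d$, so that $|\mathcal B|\le C\eta M^d$. On each cube of $\mathcal B$, replace $\tilde v$ by the function $m\sgn q$ just described. On the other cubes $\tilde v=v$, and we leave it unchanged. The resulting periodic pattern $v'$ has values $\pm m$ and mean $u$. Counting also the faces of the cubes in $\mathcal B$, we get
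\begin{equation}\label{perim}
\cW(v')\le M^{-d}W(v;(0,M)^d)+C\eta.
\end{equation}

Let $\zeta$ be a trigonometric polynomial of period $M$ and mean zero. Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ contains the frequencies $|\xi|\le1$. The vanishing moments and the Poincar\'e inequality of order $n$ on unit cubes give
\[
\Big|\int_{[0,M)^d}(v'-\tilde v)\zeta\Big|\le C\sum_{B\in\mathcal B}\big(\|\nabla^n\zeta_1\|_{L^2(B)}+\|\zeta_2\|_{L^2(B)}\big)\le C\sqrt\eta\,M^d\Big(\sum_\xi|\xi|^{2s}|\zeta_\xi|^2\Big)^{1/2}.
\]
The last inequality uses $n\ge s$. By duality, $\|v'-\tilde v\|_{-s}\le C\sqrt\eta$. Together with \eqref{real} and \eqref{perim}, this gives
\[
\cE_u(v')\le\cE_u(Q)+C\sqrt\eta\,(1+\cE_u(Q)).
\]
Since $\eta$ and $Q$ are arbitrary, the lemma follows.\qed

\subsection{Proof of Lemma \ref{l:cm}}\label{a:cm}
We have
\[
\cosh^2(w\sqrt\lambda/2)=\prod_{n\ge1}(1+\lambda/y_n^2),\qquad(y_n)_{n\ge1}=\frac\pi w(1,1,3,3,5,5,\dots).
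\]
This proves the case $Y=1$. Note that $y_n\le n\pi/w$.

The functions $Y_r$ and $Z_r$ are entire of order $1/2$ in $\lambda$, and positive at $0$. We claim that the zeros of each, listed with multiplicity, are of the form $-t_n^2$ with $t_n\ge n\pi/w$. Hadamard's factorization then expresses the quotient in the lemma as $Y(0)$ times the product of the factors
\[
\frac{1+\lambda/t_n^2}{1+\lambda/y_n^2}=\frac{y_n^2}{t_n^2}+\Big(1-\frac{y_n^2}{t_n^2}\Big)\frac1{1+\lambda/y_n^2}.
\]
Each factor is completely monotone, so it remains to prove the claim.

Put $b=w-r$. For $Z_r(\lambda)=2\sinh^2(b\sqrt\lambda/2)/\lambda$, we have $(t_n)=\frac\pi b(2,2,4,4,\dots)$, as required. For $Y_r$, write
\[
Y_r(-t^2)=\frac{G(t)-G(-t)}{2it},\qquad G(t)=(15+6irt-r^2t^2)e^{ibt}.
\]
The polynomial factor of $G$ vanishes at $rt=3i\pm\sqrt6$. These roots lie in the upper half-plane, and those of $G(-t)$ are their conjugates. Hence $|G(t)|<|G(-t)|$ for $\operatorname{Im}t>0$. By symmetry, all zeros of $t\mapsto Y_r(-t^2)$ are real.

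For $t>0$,
\[
Y_r(-t^2)=\frac{|G(t)|}t\sin\big(bt+\vartheta(rt)\big),
\]
where $\vartheta(x)$ is the continuous argument of $15-x^2+6ix$ with $\vartheta(0)=0$. Its derivative is
\[
\vartheta'(x)=\frac{90+6x^2}{225+6x^2+x^4}\in(0,1).
\]
So the positive zeros are simple, and the $n$-th one satisfies $n\pi=bt_n+\vartheta(rt_n)\le wt_n$.\qed

\end{document}
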